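# Selection from an arbitrary box

Claude

*Autonomous unpublished manuscript*

Aue, Berkes and Horváth (2008) proved that, for observations attracted to a strictly stable law, the conditional distribution function of the permuted, self-normalized CUSUM statistic has a random limit. We find all distributions for which a limit exists. For the maximum norming, and at any single time $t\ne1/2$, these are exactly the distributions attracted to a stable law and those with slowly varying, balanced tails. The normal case gives a defective limit. Necessity already follows from convergence of the unconditional distribution function at that one time. We give the corresponding criterion for every $t\in(0,1)$ and every $\ell^\nu$ norming, $0<\nu\le\infty$, and show that no data-dependent norming enlarges the class. For the Studentized process we also characterize convergence in probability and almost sure convergence.

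## 1. Introduction

Throughout, $X,X_1,X_2,\ldots$ are independent random variables with a common nondegenerate law, on which no moment or tail condition is imposed. For $0<\nu\le\infty$, put

$$T_n=\Big(\sum_{j=1}^n|X_j|^\nu\Big)^{1/\nu}\quad(\nu<\infty),\qquad T_n=\max_{j\le n}|X_j|\quad(\nu=\infty).$$

With $\bar X_n$ denoting the sample mean and $0/0=0$, the CUSUM process and its permuted version are

$$A_n(t)=\frac1{T_n}\sum_{j=1}^{\lfloor nt\rfloor}(X_j-\bar X_n),\qquad A_{n,\pi}(t)=\frac1{T_n}\sum_{j=1}^{\lfloor nt\rfloor}(X_{\pi(j)}-\bar X_n),\qquad t\in[0,1].$$

Here $\pi$ is a uniform random permutation of $1,\ldots,n$, independent of $\mathbf X=(X_1,X_2,\ldots)$. The two processes have the same unconditional law. Permutation tests use the conditional law of $A_{n,\pi}$ given $\mathbf X$, for which we write $P_{\mathbf X}$ and $E_{\mathbf X}$. If $EX^2<\infty$ and $\nu=2$, this law converges almost surely to that of a multiple of the Brownian bridge. For heavy tails, Aue *et al.* (2008) obtained the following result, together with its finite-dimensional version.

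**Theorem 1.1.** *Let $\nu=\infty$ and $t\in(0,1)$. If $X$ is in the domain of attraction of a strictly $\alpha$-stable law, $0<\alpha<2$, with no centering when $\alpha=1$, then $P_{\mathbf X}\{A_{n,\pi}(t)\le x\}$ converges in distribution, for each $x$, to the value at $x$ of a random distribution function.*

Sufficient conditions of this kind are now well understood. For functional versions, see Kallenberg (1973), LePage *et al.* (1997) and Berkes *et al.* (2010). Cavaliere and Georgiev (2020) discuss the validity of the permutation test when the limit is random. Our subject is the converse: which distributions admit a limit at all?

The closest earlier results concern other self-normalized sums. Chistyakov and Götze (2004) settled the conjecture of Logan *et al.* (1973) by determining when $\sum X_j/(\sum X_j^2)^{1/2}$ converges in distribution. Breiman (1965) asked the analogous question for $\sum\eta_jY_j/\sum Y_j$, with $Y_j\ge0$ and independent marks $\eta_j$. Mason and Zinn (2005) answered it for marks with more than two moments, and Kevei and Mason (2015) for a wider class. Pavlenkov (2026) describes recent progress, including a preprint of Lenzi on integrable marks. After a coupling, these results apply to our problem when $\nu=1$ and $X\ge0$, or when $\nu=2$ and $t=1/2$. They do not cover the norming of Theorem 1.1.

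We solve the problem for all $\nu$ and $t$, following Mason and Zinn in passing to moments. Three further difficulties arise. For $\nu>2$, the normalized sample is not bounded in $\ell^2$, so convergence of moments has to be proved. The balance of the two tails has to be recovered. Finally, for $\nu=2$ there are two values of $t$ at which the second and fourth moments carry no information.

Section 2 states the results and Section 3 contains the proofs.

## 2. Results

Put $H(x)=P\{|X|>x\}$ and $\gamma=\min(2,\nu)$. We consider the conditions

$$H\text{ is regularly varying at infinity with index }-\alpha,\text{ for some }\alpha\in[0,\gamma),\tag{2.1}$$

$$P\{X>x\}/H(x)\to p\in[0,1]\qquad(x\to\infty),\tag{2.2}$$

$$E\big[|X|^\gamma I\{|X|\le x\}\big]\text{ is slowly varying at infinity.}\tag{2.3}$$

For $\alpha>0$, (2.1) and (2.2) say that $X$ is attracted to an $\alpha$-stable law, which need not be strictly stable. For $\gamma=2$, (2.3) says that $X$ is attracted to the normal law.

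To describe the limits, we need three independent sequences. Let $\{\Gamma_j\}$ be the arrival times of a unit Poisson process, $\{\delta_j\}$ independent signs with $P\{\delta_j=1\}=p$, and $\{U_j\}$ independent uniform variables on $[0,1]$. Define $\theta=(\theta_j)\in\ell^2$ by

$$\theta_j=\frac{\delta_j\Gamma_j^{-1/\alpha}}{\|(\Gamma_i^{-1/\alpha})_{i\ge1}\|_\nu}\quad(\alpha>0),\qquad\theta=(\delta_1,0,0,\ldots)\quad(\alpha=0),$$

and set

$$R(t)=\sum_{j=1}^\infty\theta_j\,(I\{U_j\le t\}-t).$$

For $\nu=\infty$ and $\alpha>0$, separating the terms by sign gives the limit found by Aue *et al.* (2008). Let $B$ be a Brownian bridge. Put $\sigma^2=\operatorname{Var}X/EX^2$ if $EX^2<\infty$, and $\sigma=1$ otherwise.

Denote by $Q_n$ the conditional law of $A_{n,\pi}$ on $\mathcal D[0,1]$ with the $J_1$-topology. It is a random element of the space of probability measures on $\mathcal D[0,1]$, equipped with weak convergence. The first theorem collects the sufficient conditions. It is essentially known from the work cited above, and we include a short proof.

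**Theorem 2.1.** *Let $0<\nu\le\infty$ and $t\in(0,1)$.*

(a) *If (2.1) and (2.2) hold, then $Q_n$ converges in distribution to the conditional law of $R$ given $\theta$. Moreover,*

$$P_{\mathbf X}\{A_{n,\pi}(t)\le x\}\xrightarrow{\mathcal D}P\{R(t)\le x\mid\theta\}$$

*for all $x$ if $\alpha>0$, and for $x\notin\{\pm t,\pm(1-t)\}$ if $\alpha=0$.*

(b) *Suppose that (2.3) holds. Then $Q_n$ converges in probability to the law of the zero process if $\nu<2$, and to the law of $\sigma B$ if $\nu=2$. If $\nu>2$, then $P_{\mathbf X}\{A_{n,\pi}(t)\le x\}\to1/2$ in probability for all $x$.*

Our main result says that, apart from a symmetry at $t=1/2$, this list is complete. Nothing is assumed about the limit, not even that it is a distribution function.

**Theorem 2.2.** *Fix $0<\nu\le\infty$ and $t\in(0,1)$. The following statements are equivalent.*

(i) *$P\{A_n(t)\le x\}$ converges for all $x$ in a dense subset of $\mathbb R$.*

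(ii) *$P_{\mathbf X}\{A_{n,\pi}(t)\le x\}$ converges in distribution for all $x$ in a dense subset of $\mathbb R$.*

(iii) *Either (2.3) holds, or (2.1) holds and, unless $t=1/2$, so does (2.2).*

In the setting of Theorem 1.1, the two theorems give the following.

**Corollary 2.1.** *Let $\nu=\infty$ and $t\in(0,1)\setminus\{1/2\}$. Then $A_n(t)$ converges in distribution if and only if (2.1) and (2.2) hold, and in that case $Q_n$ converges in distribution as well. The limit law of $A_n(t)$ exists and is continuous if and only if $X$ is attracted to a nonnormal stable law.*

For $1<\nu\le\infty$, one may replace $T_n$ by the $\ell^\nu$ norm of $(X_j-\bar X_n)_{j\le n}$. By Lemma 3.1, the ratio of the two normings tends almost surely to a positive constant. Thus Theorem 2.2 also covers the classical Studentized CUSUM statistic.

Next, we show that no other norming produces a nondegenerate conditional limit for a larger class of distributions.

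**Theorem 2.3.** *Fix $t\in(0,1)$. The following statements are equivalent.*

(a) *There are $\mathbf X$-measurable $c_n$ and $d_n>0$ such that the conditional law of*

$$\frac1{d_n}\Big(\sum_{j=1}^{\lfloor nt\rfloor}X_{\pi(j)}-c_n\Big)$$

*converges in distribution to a random probability measure that is almost surely not a point mass.*

(b) *Statement* (iii) *of Theorem 2.2 holds with $\gamma=2$.*

Finally, we consider stronger modes of convergence. For unbounded $X$ and $k\ge0$, put

$$u_k^\pm=\frac{P\{2^k<\pm X\le2^{k+1}\}}{H(2^k)},\qquad u_k=u_k^++u_k^-.$$

**Theorem 2.4.** *Let $\nu=2$.*

(a) *$Q_n$ converges in probability if and only if (2.3) holds, or (2.1) and (2.2) hold with $\alpha=0$ and $p\in\{0,1\}$.*

(b) *$Q_n$ converges almost surely if and only if $EX^2<\infty$, or $X$ is unbounded and*

$$\sum_ku_k^2<\infty,\qquad\min\Big(\sum_ku_k^+,\ \sum_ku_k^-\Big)<\infty.\tag{2.4}$$

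For related results on the bootstrap mean, see Giné and Zinn (1989) and Hall (1990).

Two questions are not settled here. We do not know whether convergence in distribution of $\sup_t|A_n(t)|$ alone forces (2.1) or (2.3). Also, centering the norming is not negligible when $\nu\le1$. For such centered normings we prove only the conditional converse in Theorem 2.3.

## 3. Proofs

Let $M_n=\max_{j\le n}|X_j|$ and $V_n^2=\sum_{j\le n}X_j^2$. Arrange the sample as $X_n^{(1)},\ldots,X_n^{(n)}$ by decreasing modulus, breaking ties by order of appearance. Define $a_n,b_n\in\ell^2$ by

$$a_{n,j}=(X_n^{(j)}-\bar X_n)/T_n,\qquad b_{n,j}=X_n^{(j)}/T_n\qquad(j\le n),$$

with zeros for $j>n$. We write $\|\cdot\|$ for the $\ell^2$ norm and $C$ for constants that may change from line to line. On $\{M_n>0\}$, interpolation gives

$$\frac{M_n}{T_n}\le\|b_n\|\le\Big(\frac{M_n}{T_n}\Big)^{1-\nu/2}\quad(\nu\le2),\qquad\Big(\frac{V_n}{M_n}\Big)^{1-2/\nu}\le\|b_n\|\le\frac{V_n}{M_n}\quad(\nu>2).\tag{3.1}$$

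Two classical facts will be used repeatedly.

**(F1)** (O'Brien (1980)) Let $Y_j$ be independent copies of $Y\ge0$, with $P\{Y>0\}>0$. Then $\max_{j\le n}Y_j/\sum_{j\le n}Y_j\to0$ in probability if and only if $E[YI\{Y\le x\}]$ is slowly varying. The convergence is almost sure if and only if $EY<\infty$.

**(F2)** (Billingsley (1968), Theorem 24.1) Suppose that numbers $x_{n,1},\ldots,x_{n,n}$ satisfy $\sum_jx_{n,j}=0$, $\sum_jx_{n,j}^2=1$ and $\max_j|x_{n,j}|\to0$. Then $\sum_{j\le nt}x_{n,\pi(j)}$ converges weakly to $B$ in $\mathcal D[0,1]$.

The first three lemmas lead to Theorem 2.1.

**Lemma 3.1.** *Let $1<\nu\le\infty$. If $X\notin L^\nu$, then $n^{1/\nu}\bar X_n/T_n\to0$ a.s. In all cases, $\|(X_j-\bar X_n)_{j\le n}\|_\nu/T_n$ tends a.s. to a positive constant.*

**Proof.** Let $N_n=\#\{j\le n:|X_j|>x\}$. By Hölder's inequality,

$$n^{1/\nu}|\bar X_n|\le n^{1/\nu}x+(N_n/n)^{1-1/\nu}T_n.$$

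If $X\notin L^\nu$, then $T_n/n^{1/\nu}\to\infty$ and $N_n/n\to H(x)$ a.s. Letting $x\to\infty$ proves the first claim, and Minkowski's inequality gives the second with constant 1. If $X\in L^\nu$, the strong law gives the constant $\|X-EX\|_{L^\nu}/\|X\|_{L^\nu}$. □

Put $\varepsilon_n=\sqrt n|\bar X_n|/V_n$. Using the strong law, or the lemma with exponent 2, we have for every $\nu$

$$\|a_n-b_n\|=\varepsilon_n\|b_n\|,\qquad\|a_n\|^2=(1-\varepsilon_n^2)\|b_n\|^2,\qquad1-\varepsilon_n^2\to\sigma^2\ \text{ a.s.}\tag{3.2}$$

With $k=\lfloor nt\rfloor$, the formulas for sampling without replacement give

$$E_{\mathbf X}A_{n,\pi}(t)=0,\qquad E_{\mathbf X}A_{n,\pi}^2(t)=\frac{k(n-k)}{n(n-1)}\|a_n\|^2\le\|b_n\|^2.\tag{3.3}$$

Take $\{U_j\}$ independent of $\mathbf X$. For finitely supported $c$, let $G_c(t)=\sum_jc_j(I\{U_j\le t\}-t)$. Symmetrize with independent random signs, and apply Doob's inequality given $\{U_j\}$. This yields

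$$E\sup_tG_c^2(t)\le16\|c\|^2.$$

Hence $G_c$ extends to all $c\in\ell^2$. Let $\Phi(c)$ be its law on $\mathcal D[0,1]$, and let $\varrho$ be the bounded Lipschitz metric associated with the Skorokhod distance. Then

$$\varrho(\Phi(c),\Phi(c'))\le4\|c-c'\|.\tag{3.4}$$

The next coupling goes back to Hájek (1960).

**Lemma 3.2.** *There are numbers $\eta_n\to0$ such that*

$$\varrho(Q_n,\Phi(b_n))\le\eta_n+(n^{-1/2}+4\varepsilon_n)\|b_n\|.\tag{3.5}$$

*Moreover, $\pi$ can be realized so that, for every $t$,*

$$E_{\mathbf X}\big(A_{n,\pi}(t)-G_{b_n}(t)\big)^2\le(2n^{-1/4}+\varepsilon_n)^2\|b_n\|^2.\tag{3.6}$$

**Proof.** Let $r_j$ be the rank of $U_j$ among $U_1,\ldots,U_n$, and put $X_n^{(j)}$ in position $r_j$. Since $\sum_ja_{n,j}=0$,

$$A_{n,\pi}(t)=\sum_ja_{n,j}I\{r_j\le nt\},\qquad G_{a_n}(t)=\sum_ja_{n,j}I\{U_j\le t\}.$$

Let $\lambda_n$ be the piecewise linear homeomorphism of $[0,1]$ that sends $i/n$ to the $i$th smallest of $U_1,\ldots,U_n$ for $1\le i<n$. By the Glivenko–Cantelli theorem, $\eta_n:=E\sup_t|\lambda_n(t)-t|\to0$. The paths $A_{n,\pi}$ and $G_{a_n}\circ\lambda_n$ differ by at most $|a_{n,j}|$, where $r_j=n$. This bound has conditional mean at most $n^{-1/2}\|a_n\|$. Now (3.2) and (3.4) give (3.5).

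The variables $\Delta_j=I\{r_j\le nt\}-I\{U_j\le t\}$ are exchangeable, and

$$E\Delta_1^2=\frac1nE\Big|\lfloor nt\rfloor-\sum_{j\le n}I\{U_j\le t\}\Big|\le2n^{-1/2}.$$

Therefore

$$E_{\mathbf X}\Big(\sum_ja_{n,j}\Delta_j\Big)^2=\|a_n\|^2(E\Delta_1^2-E\Delta_1\Delta_2)\le4n^{-1/2}\|b_n\|^2.$$

Since $E_{\mathbf X}G^2_{a_n-b_n}(t)\le\varepsilon_n^2\|b_n\|^2$, (3.6) follows. □

**Lemma 3.3.** *If (2.1) and (2.2) hold, then $b_n\xrightarrow{\mathcal D}\theta$ in $\ell^2$.*

**Proof.** Let $\alpha>0$ and choose $q_n$ with $nH(q_n)\to1$. For each $K$, the vector $(X_n^{(j)}/q_n)_{j\le K}$ converges in distribution to $(\delta_j\Gamma_j^{-1/\alpha})_{j\le K}$; see LePage *et al.* (1981). Fix $r\in(\alpha,\gamma)$. Markov's inequality and Karamata's theorem give, for $\eta,\varepsilon>0$,

$$\limsup_nP\Big\{\sum_{j>K}|X_n^{(j)}/q_n|^r>\eta\Big\}\le P\{\Gamma_K\le\varepsilon^{-\alpha}\}+\frac{\alpha\,\varepsilon^{r-\alpha}}{(r-\alpha)\eta}.$$

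Letting $K\to\infty$ and then $\varepsilon\to0$, we obtain convergence of the whole sequence in $\ell^r$. The map $c\mapsto c/\|c\|_\nu$ is continuous from $\ell^r\setminus\{0\}$ to $\ell^2$, which proves the claim.

Let $\alpha=0$. For nonnegative variables with a slowly varying tail, the ratio of sum to maximum tends to 1 in probability (Darling (1952), Maller and Resnick (1984)). Applied to $|X_j|^\gamma$, this gives $|b_{n,1}|\to1$ and $\sum_{j\ge2}b_{n,j}^2\to0$ in probability.

To find the sign of $b_{n,1}$, put $X'=\operatorname{sgn}(X)/H(|X|)$. Since $H(x-)\sim H(x)$, we have $P\{|X'|>y\}\sim1/y$ and $yP\{X'>y\}\to p$. By the result on order statistics quoted above, the term of largest modulus among $X_1',\ldots,X_n'$ is unique with probability tending to 1, and its sign converges in distribution to $\delta_1$. When it is unique, it has the same index and sign as $X_n^{(1)}$. □

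**Proof of Theorem 2.1.** In (a), $EX^2=\infty$, so $\varepsilon_n\to0$ a.s. Lemma 3.3, (3.4) and (3.5) give $Q_n\xrightarrow{\mathcal D}\Phi(\theta)$. Under $\Phi(\theta)$, a fixed $t$ is a.s. a continuity point of the path. If $\alpha>0$, infinitely many $\theta_j$ are nonzero, so the conditional law of $R(t)$ has no atoms by the continuity theorem for random series of Lévy (1931). If $\alpha=0$, its atoms lie in $\{\pm t,\pm(1-t)\}$. The continuous mapping theorem completes (a).

In (b), if $\nu<2$, then (F1) and (3.1) give $\|b_n\|\to0$ in probability, and (3.5) applies. If $\nu\ge2$, then $M_n/V_n\to0$ in probability. By (3.2) and (F2), the conditional law of $A_{n,\pi}/\|a_n\|$ tends in probability to that of $B$. By (3.1) and (3.2), $\|a_n\|$ tends in probability to $\sigma$ if $\nu=2$, and to infinity if $\nu>2$. □

We turn to necessity, which requires five more lemmas. If (2.3) fails, then $E|X|^\gamma=\infty$. In that case $X$ is unbounded and $\varepsilon_n\to0$ a.s. Write $D_n=G_{b_n}(t)$.

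**Lemma 3.4.** *Suppose that statement* (i) *of Theorem 2.2 holds and (2.3) fails. Then, for every integer $m\ge1$, $\sup_nE\|b_n\|^m<\infty$ and $ED_n^m$ converges to a finite limit.*

**Proof.** For $\nu\le2$, we have $\|b_n\|\le1$. Let $\nu>2$ and put

$$K(x)=E\min(1,X^2/x^2),\qquad W_n(x)=\sum_{j\le n}\min(1,X_j^2/x^2).$$

We claim that

$$K(x)\le CH(x)\qquad(x>0).\tag{3.7}$$

If not, then $K(x_i)/H(x_i)\to\infty$ for some $x_i\to\infty$. Fix $s>0$ and let $n=n_i=\lceil s/H(x_i)\rceil$. The event $\{0<M_n\le x_i\}$ has probability tending to $e^{-s}$, and on it $V_n^2/M_n^2\ge W_n(x_i)$. The mean of $W_n(x_i)$ tends to infinity and dominates its variance, so $W_n(x_i)\to\infty$ in probability.

By (3.1) and (3.2), on this event $\|a_n\|\to\infty$ and $\max_j|a_{n,j}|/\|a_n\|\to0$ in probability. Hence (F2) gives

$$\limsup_iP\{|A_{n_i}(t)|\le y\}\le1-e^{-s}\qquad\text{for every }y.$$

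The limits in (i) exist along the full sequence and $s$ is arbitrary. It follows that $|A_n(t)|\to\infty$ in probability along the full sequence. By (3.3) and (3.1), $V_n/M_n\to\infty$ in probability. Then (F1) gives (2.3), a contradiction. This proves (3.7).

On $\{M_n>x\}$ we have $V_n^2/M_n^2\le W_n(x)$. Also, $Ee^{W_n(x)}\le e^{2nK(x)}$. Thus

$$P\{V_n^2/M_n^2>y\}\le e^{-nK(x)/C}+e^{-y+2nK(x)}.$$

The left side vanishes for $y\ge n$. The continuous function $K$ takes all values in $(0,H(0))$, so for $0<y<n$ we can choose $x$ with $nK(x)=H(0)y/4$. This gives an exponential tail bound, uniform in $n$, and the first assertion follows from (3.1).

For every $\nu$, (3.3) now shows that $A_n(t)$ is tight, so it converges in distribution. By (3.6), $D_n$ has the same limit. The Marcinkiewicz–Zygmund inequality gives $E_{\mathbf X}|D_n|^m\le C(m)\|b_n\|^m$. Hence all powers of $D_n$ are uniformly integrable. □

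Next, we convert moments into statements about tails. Let $w(y)=\exp(-y^\nu)$ if $\nu<\infty$, and $w(y)=I\{y\le1\}$ if $\nu=\infty$. For $0<r<\infty$, put $I_r=\int_0^\infty y^{r-1}w(y)\,dy$. On $\{T_n>0\}$,

$$T_n^{-r}=\frac1{I_r}\int_0^\infty x^{-r}\prod_{j\le n}w(|X_j|/x)\,\frac{dx}x.\tag{3.8}$$

Let $\xi_r>0$ be independent of $X$, with density $y^{r-1}w(y)/I_r$. When $\nu=\infty$, set $\xi_\infty=1$. Define

$$L(x)=1-Ew(|X|/x)=P\{|X|>x\xi_\nu\}.$$

If $\nu=\infty$, then $L=H$. Otherwise we use the following form of Karamata's Tauberian theorem.

**(F3)** (Bingham *et al.* (1987), Corollary 8.1.7, applied to $|X|^\nu$) For $0\le\alpha<\nu$, $L$ is regularly varying with index $-\alpha$ if and only if $H$ is, and then $L\sim\Gamma(1-\alpha/\nu)H$. If $L$ is regularly varying with index $-\nu$, then $E[|X|^\nu I\{|X|\le x\}]$ is slowly varying.

Let $Y$ be one of $|X|$, $X^+$, $X^-$, and define $Y_j$ accordingly. By (3.8) and Fubini's theorem,

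$$E\sum_{j\le n}(Y_j/T_n)^r=n\int_0^\infty(1-L(x))^{n-1}\,\frac{E[(Y/x)^rw(Y/x)]}{I_r}\,\frac{dx}x.\tag{3.9}$$

The measure against which $(1-L)^{n-1}$ is integrated here is the law of $Y/\xi_r$, restricted to $(0,\infty)$.

The next two lemmas follow Fuchs *et al.* (2002), Mason and Zinn (2005), and Kevei and Mason (2015), whose work treats $1<r/\nu\le2$. For $\nu=\infty$, compare Bingham and Teugels (1981). Lemma 3.6 is a Mercerian theorem of Drasin–Shea type, and we prove it directly.

**Lemma 3.5.** *If $X$ is unbounded and the left side of (3.9) tends to $c<\infty$, then $P\{Y>x\xi_r\}/L(x)\to c$ as $x\to\infty$.*

**Proof.** Let $\mu$ be the law of $Y/\xi_r$ on $(0,\infty)$. Put $\ell=-\log(1-L)$ and $U(v)=\mu\{x:\ell(x)\le v\}$. By (3.9) and monotonicity in $s$, we have $s\int e^{-sv}\,dU(v)\to c$ as $s\to\infty$. Karamata's Tauberian theorem gives $U(v)/v\to c$ as $v\downarrow0$. Since $\ell$ is positive and nonincreasing,

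$$U(\ell(x)-)\le\mu(x,\infty)\le U(\ell(x)).$$

It remains to note that $\ell(x)\sim L(x)$. □

**Lemma 3.6.** *Let $X$ be unbounded and $r\ne\nu$. If $E\sum_j|b_{n,j}|^r$ has a finite positive limit, then $H$ is regularly varying with index $-\alpha$, where $0\le\alpha<\min(r,\nu)$.*

**Proof.** Let $m=\min(r,\nu)$ and $m'=\max(r,\nu)$. We can write $\xi_m\overset{\mathcal D}=\xi_{m'}\zeta$ with an independent $\zeta\in(0,1)$. If $\nu<\infty$, take $\zeta^\nu$ beta distributed with parameters $m/\nu$ and $(m'-m)/\nu$. If $\nu=\infty$, take $\zeta=\xi_r$. In both cases, the density $k$ of $-\log\zeta$ satisfies

$$C^{-1}e^{-mu}\le k(u)\le Ce^{-mu}\qquad(u\ge1).$$

Put $h(y)=P\{|X|>e^y\xi_{m'}\}$, so that $(h*k)(y)=P\{|X|>e^y\xi_m\}$. One of these two functions is $L(e^y)$. By Lemma 3.5,

$$(h*k)(y)/h(y)\to c\in(0,\infty)\qquad(y\to\infty).\tag{3.10}$$

As $h$ is nonincreasing, $h(y-1)\int_1^\infty k\le(h*k)(y)$. Hence $h(y-1)\le Ch(y)$ for large $y$. Together with (3.10) and the lower bound on $k$, this gives constants $C_1$ and $y_0$ such that

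$$J(y):=\int_{-\infty}^yh(v)e^{mv}\,dv\le C_1h(y)e^{my}\qquad(y\ge y_0).$$

Thus $(\log J)'\ge1/C_1$ almost everywhere on $[y_0,\infty)$. For $z\ge1$ and $y\ge y_0+z$, it follows that

$$\int_z^\infty h(y-u)k(u)\,du\le Ce^{-my}J(y-z)\le Ce^{-z/C_1}h(y).\tag{3.11}$$

By Helly's theorem, every sequence $y_i\to\infty$ has a subsequence along which $h(y_i+\cdot)/h(y_i)$ converges pointwise. The limit $g$ is finite, positive and nonincreasing, and $g(0)=1$. The bound (3.11) allows passage to the limit in (3.10), so $g*k=cg$ on $\mathbb R$.

By the theorem of Deny (1960), every nonnegative, locally integrable solution of this equation is almost everywhere a mixture of the exponentials $e^{-\alpha x}$ for which $\int e^{\alpha u}k(u)\,du=c$. Since $k$ is supported on $(0,\infty)$, at most one $\alpha$ qualifies. By monotonicity, $g(x)=e^{-\alpha x}$ everywhere and $\alpha\ge0$. Finiteness of the integral gives $\alpha<m$.

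The limit does not depend on the subsequence. Hence $L$ is regularly varying with index $-\alpha$, and (F3) completes the proof. □

The balance of the tails is recovered from third powers.

**Lemma 3.7.** *If (2.1) holds and $E\sum_j(b_{n,j}^+)^3$ has a finite limit, then (2.2) holds.*

**Proof.** By Lemma 3.5 and (F3), $P\{X>x\xi_3\}/H(x)$ tends to some finite $c$. Every sequence $x_i\to\infty$ has a subsequence along which $P\{X>x_iy\}/H(x_i)$ converges, for all $y>0$, to a nonincreasing function $g(y)$.

Since $\alpha<2$, Potter's bounds give $H(xy)/H(x)\le C\max(1,y^{-2})$ for all $y>0$ and large $x$. As $E\xi_3^{-2}<\infty$, dominated convergence yields $Eg(z\xi_3)=cz^{-\alpha}$ for every $z>0$. With $p=c/E\xi_3^{-\alpha}$, this reads

$$\int_0^\infty\big(g(y)-py^{-\alpha}\big)\,y^2w(y/z)\,dy=0\qquad(z>0).$$

For $\nu<\infty$, the left side is a Laplace transform in the variable $y^\nu$. For $\nu=\infty$, it is an indefinite integral. In either case, $g(y)=py^{-\alpha}$ almost everywhere, and hence everywhere by monotonicity. Thus $g(1)=p$ for every subsequential limit, which is (2.2). □

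Write $S_{n,r}=\sum_jb_{n,j}^r$ for integers $r\ge2$. The last lemma is needed only when $\nu=2$ and $t(1-t)=1/6$.

**Lemma 3.8.** *Let $\nu=2$ and let $X$ be unbounded. Suppose that $ES_{n,3}\to c_3$ and $ES_{n,5}\to c_5$. If $c_3\ne0$, then $L$ is regularly varying. If $c_3=0$, then $ES_{n,3}^2-ES_{n,6}\to0$.*

**Proof.** For $r=3,5$, put

$$f_r(x)=\frac1{I_r}E\big[(X/x)^re^{-X^2/x^2}\big],\qquad F_r(x)=\int_x^\infty f_r(y)\frac{dy}y=P\{X>x\xi_r\}-P\{X<-x\xi_r\}.$$

We first prove a signed version of Lemma 3.5:

$$F_r(x)/L(x)\to c_r.\tag{3.12}$$

The function $L$ decreases continuously and strictly from $H(0)$ to 0. Define a continuous function $\Psi$ on $[0,\infty)$ by $\Psi(L(x))=F_r(x)$, taking it constant on $[H(0),\infty)$. Then $\Psi(0)=0$.

Let $z\ge1$. On $(0,z]$, the ratio of the densities of $\xi_r$ and $\xi_2$ is at most $Cz^{r-2}$. Also, $H\le2L$. Splitting $P\{x'<|X|/\xi_r\le x\}$ according to whether $\xi_r\le z$, we obtain

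$$|\Psi(v')-\Psi(v)|\le Cz^{r-2}(v'-v)+2P\{\xi_r>z\}\,v'\qquad(0\le v<v').$$

The functions $v\mapsto\Psi(\lambda v)/\lambda$, $\lambda>0$, are therefore equicontinuous on compact sets and bounded in modulus by $Cv$. Let $\Psi_0$ be a locally uniform limit along some $\lambda_i\downarrow0$. By (3.9) and integration by parts,

$$ES_{n,r}=n(n-1)\int_0^1(1-v)^{n-2}\Psi(v)\,dv.$$

Taking $n=\lfloor s/\lambda_i\rfloor$ gives $s^2\int_0^\infty e^{-sv}\Psi_0(v)\,dv=c_r$ for every $s>0$. Thus $\Psi_0(v)=c_rv$, which proves (3.12).

Integration by parts also gives $P\{\xi_3<y\}-P\{\xi_5<y\}=y^3e^{-y^2}/(3I_3)$. Consequently,

$$-xF_3'(x)=f_3(x)=3\big(F_3(x)-F_5(x)\big)=\big(3(c_3-c_5)+o(1)\big)L(x).\tag{3.13}$$

If $c_3\ne0$, then $xF_3'(x)/F_3(x)$ converges. Hence $|F_3|$ is regularly varying, and so is $L$.

Now let $c_3=0$. If $c_5\ne0$, then $f_3$ has constant sign for large $x$. Since $L(2x)\ge L(x)/4$, (3.13) would give

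$$|F_3(x)|\ge\int_x^{2x}|f_3(y)|\frac{dy}y\ge L(x)/C,$$

contrary to (3.12). Therefore $c_5=0$ and $f_3=o(L)$. By (3.8) with $r=6$,

$$ES_{n,3}^2-ES_{n,6}=\frac{I_3^2}{I_6}\,n(n-1)\int_0^\infty f_3^2(x)(1-L(x))^{n-2}\frac{dx}x.$$

Let $\bar f_3$ be defined like $f_3$, with $|X|$ in place of $X$. It is bounded, dominates $|f_3|$, and satisfies $\int\bar f_3\,dx/x\le1$. Given $\eta>0$, choose $x_0$ such that $|f_3|\le\eta L$ on $[x_0,\infty)$.

The range $x<x_0$ contributes at most $Cn^2(1-L(x_0))^{n-2}$, which tends to 0. For $m=\lfloor n/2\rfloor$, we have $L(1-L)^{n-m-1}\le2/n$. By (3.9), the range $x\ge x_0$ thus contributes at most

$$C\eta\,n\int_0^\infty\bar f_3(x)(1-L(x))^{m-1}\frac{dx}x=C\eta\,\frac nm\,E\sum_j|b_{m,j}|^3\le C\eta.$$

As $\eta$ is arbitrary, the lemma follows. □

**Proof of Theorem 2.2.** Theorem 2.1 shows that (iii) implies (ii), except when $t=1/2$ and only (2.1) is assumed. In that case, the conditional law of $G_{b_n}(1/2)$ depends only on $(|b_{n,j}|)_j$. Apply Lemma 3.3 to $|X|$, and use (3.4) and (3.6). This shows that the conditional law of $A_{n,\pi}(1/2)$ converges in distribution to that of $R(1/2)$ with $p=1$, and (ii) follows as before.

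Taking expectations shows that (ii) implies (i).

Assume now that (i) holds and (2.3) fails. By Lemma 3.4, all moments of $D_n$ converge. Given $\mathbf X$, the variable $D_n$ is centered and its $r$th cumulant is $\kappa_rS_{n,r}$, where $\kappa_r$ is the $r$th cumulant of a Bernoulli$(t)$ variable. With $v=t(1-t)$,

$$\kappa_2=v,\quad\kappa_3=v(1-2t),\quad\kappa_4=v(1-6v),\quad\kappa_5=\kappa_3(1-12v),\quad\kappa_6=v(1-30v+120v^2).$$

For even $r$, the sequence $ES_{n,r}$ cannot tend to 0 if $\nu\le2$. Otherwise $M_n/T_n\to0$ in probability, and (F1) would give (2.3). If $\nu>2$, then $S_{n,2}\ge1$ on $\{M_n>0\}$. We prove (2.1) in three cases.

*Case 1: $\nu\ne2$.* Since $ED_n^2=vES_{n,2}$, Lemma 3.6 with $r=2$ gives (2.1).

*Case 2: $\nu=2$ and $v\ne1/6$.* Here $S_{n,2}=1$ on $\{M_n>0\}$, so

$$ED_n^4=\kappa_4ES_{n,4}+3v^2+o(1).$$

As $\kappa_4\ne0$, Lemma 3.6 with $r=4$ gives (2.1).

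*Case 3: $\nu=2$ and $v=1/6$.* Now $\kappa_4=0$, $\kappa_3^2=1/108$, $\kappa_5=-\kappa_3$ and $\kappa_6=-1/9$. We have

$$ED_n^3=\kappa_3ES_{n,3},\qquad ED_n^5=\kappa_5ES_{n,5}+10v\kappa_3ES_{n,3},$$

$$ED_n^6=\kappa_6ES_{n,6}+10\kappa_3^2ES_{n,3}^2+15v^3+o(1).$$

The first two identities show that Lemma 3.8 applies.

If $c_3\ne0$, then $L$ is regularly varying. Its index lies in $[-2,0]$, because $L$ decreases and $x^2L(x)$ increases. By (F3), the index $-2$ would give (2.3), and every other index gives (2.1).

If $c_3=0$, then $ED_n^6=-\frac1{54}ES_{n,6}+15v^3+o(1)$. Lemma 3.6 with $r=6$ gives (2.1).

Finally, let $t\ne1/2$, with $\nu$ arbitrary. Then $ES_{n,3}=ED_n^3/\kappa_3$ converges. By Lemma 3.3 applied to $|X|$, the sum $\sum_j|b_{n,j}|^3$ converges in distribution. Its mean converges too, by the moment bounds of Lemma 3.4. Adding the two limits shows that $E\sum_j(b_{n,j}^+)^3$ converges, and Lemma 3.7 gives (2.2). □

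**Proof of Theorem 2.3.** Work with $\nu=2$. If (b) holds, take $c_n=\lfloor nt\rfloor\bar X_n$ and $d_n=V_n$, with $d_n=1$ when $V_n=0$. Then (a) follows from Theorem 2.1 and the first paragraph of the preceding proof.

Assume (a). By Theorem 4 of Hoeffding (1963), the mean of a convex function of a sample sum is no larger without replacement than with replacement. Hence $E_{\mathbf X}A_{n,\pi}^4(t)\le4\|a_n\|^4$. Let $\mathcal K$ be the set of nondegenerate laws whose standardized fourth moment is at most $5/(t(1-t))^2$. By (3.3), the conditional law in (a) belongs to $\mathcal K$ with probability tending to 1.

Suppose that $\mu_i\in\mathcal K$ converge weakly to a nondegenerate $\mu$. Their standardizations are tight. Every subsequential limit has mean 0, variance 1 and the same bound on its fourth moment. By convergence of types, it is the standardization of $\mu$. Thus $\mathcal K$ is closed among nondegenerate laws, and standardization is continuous on $\mathcal K$.

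By the continuous mapping theorem, the standardized conditional laws converge in distribution. Averaging over $\mathbf X$, we see that $A_{n,\pi}(t)/(E_{\mathbf X}A_{n,\pi}^2(t))^{1/2}$ converges in distribution. By (3.2) and (3.3), the denominator tends a.s. to $\sigma\sqrt{t(1-t)}$. So statement (i) of Theorem 2.2 holds, and (b) follows. □

**Proof of Theorem 2.4.** (a) Sufficiency follows from Theorem 2.1, because the limit is nonrandom in the cases listed.

Conversely, $Q_n$ is a symmetric function of $X_1,\ldots,X_n$, so a limit in probability is nonrandom by the Hewitt–Savage law. Also, $A_n$ then converges weakly, so statement (i) of Theorem 2.2 holds for some $t\ne1/2$. Thus either (2.3) holds, or (2.1) and (2.2) hold and $\Phi(\theta)$ is nonrandom.

Under $\Phi(\theta)$, the jump of largest modulus equals $\theta_1$, so in the latter case $\theta_1$ must be constant. If $\alpha>0$, then $|\theta_1|<1$ a.s., while $|\theta_1|$ exceeds any number below 1 with positive probability. Hence $\alpha=0$ and $p\in\{0,1\}$.

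(b) The largest jump and the largest absolute jump are continuous functionals on $\mathcal D[0,1]$. For $A_{n,\pi}$ they equal $\max_ja_{n,j}$ and $\max_j|a_{n,j}|$, whatever $\pi$ is. Moreover, $|a_{n,j}-b_{n,j}|\le n^{-1/2}$. With (3.2) and (F2), this shows that $Q_n$ tends a.s. to the law of $\sigma B$ if and only if $M_n/V_n\to0$ a.s. By (F1), this is equivalent to $EX^2<\infty$.

By (a), the other possible limits are $\Phi(\pm e_1)$, where $e_1=(1,0,\ldots)$, and they require $H$ to be slowly varying. Condition (2.4) also implies slow variation, since $u_k\to0$. So assume that $H$ is slowly varying. By the jump functionals, (3.4) and (3.5), $Q_n\to\Phi(e_1)$ a.s. if and only if $b_{n,1}\to1$ a.s.

Pruitt (1987) proved that the ratio of the term of largest modulus to the sum tends a.s. to 1 if and only if $\sum u_k^2<\infty$. Apply this to $X^2$, whose corresponding numbers $u_k'$ satisfy $1-u_k=(1-u_{2k}')(1-u_{2k+1}')$. We obtain

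$$|b_{n,1}|\to1\ \text{ a.s.}\quad\Longleftrightarrow\quad\sum_ku_k^2<\infty.$$

Suppose that this holds. Let $\Omega_k$ be the event that the first observation of modulus greater than $2^k$ lies in $[-2^{k+1},-2^k)$. Then $P(\Omega_k)=u_k^-$. That observation is independent of the string of observations preceding it, and this string determines $\Omega_0,\ldots,\Omega_{k-1}$. The events $\Omega_k$ are therefore independent.

Since $M_n/V_n\to1$, eventually each new record of $|X_j|$ is more than twice the previous one. Hence, almost surely, $b_{n,1}<0$ infinitely often if and only if infinitely many $\Omega_k$ occur. By the Borel–Cantelli lemmas, $b_{n,1}\to1$ a.s. if and only if $\sum u_k^-<\infty$. Replacing $X$ by $-X$ treats the limit $\Phi(-e_1)$ and yields (2.4). □
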